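\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title{Bialgebraic sets for B\"ottcher coordinates via lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saleh classified the bialgebraic sets for the B\"ottcher coordinate $\Psi_f$ of a non-exceptional polynomial $f$ whose Julia set is disconnected, or is connected with a non-degenerate locally connected model. We give a short proof of this classification which needs no hypothesis on the Julia set. In the connected case we write $\Psi_f''/\Psi_f'$, in a logarithmic coordinate, as a lacunary series, and we read off the answer from one sequence of its Fourier coefficients. In the disconnected case we compare the positions of branch points.
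\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $f$ of degree $d\ge2$, with filled Julia set $K_f$, Julia set $J_f$ and basin of infinity $B_\infty(f)=\bP^1\setminus K_f$. Its B\"ottcher coordinate is a conformal isomorphism
\[
\Psi_f\colon\D_R\longrightarrow U_\infty(f)\subset B_\infty(f),
\qquad \Psi_f(0)=\infty,\qquad \Psi_f(x^d)=f(\Psi_f(x)),
\]
where we take $R\le1$ maximal. One calls $f$ \emph{non-exceptional} if it is not affine conjugate to $z^d$ or to $\pm T_d$, with $T_d$ the Chebyshev polynomial. For such $f$, Becker and Bergweiler \cite{BB} proved that $\Psi_f$ is transcendental. As with the exponential function, one may then ask which algebraic sets remain algebraic under
\[
\Psi_{f,n}\colon\D_R^n\longrightarrow(\bP^1)^n,\qquad
(x_1,\dots,x_n)\longmapsto(\Psi_f(x_1),\dots,\Psi_f(x_n)).
\]

We follow the terminology of Saleh \cite{Saleh}. A \emph{branch} of a variety is an irreducible component of its analytic germ at some point. A branch $V'\subset\D_R^n$ of an $r$-dimensional variety is \emph{$f$-bialgebraic} if $\Psi_{f,n}(V')$ is again a branch of an $r$-dimensional variety. Write $F_s=(f,\dots,f)$ for the diagonal action on $(\bP^1)^s$. A subvariety of $(\bP^1)^n$ is \emph{$f$-special} if, up to the order of the coordinates, it is the product of a point of $(\bP^1)^{n-s}$ with an $F_s$-preperiodic subvariety of $(\bP^1)^s$, for some $0\le s\le n$.

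\begin{theorem}\label{thm:main}
Let $f$ be a non-exceptional polynomial of degree $d\ge2$. Let $V\subset\C^n$ be an irreducible subvariety of dimension $r$, and let $V'$ be a branch of $V$ in $\D_R^n$. Then $V'$ is $f$-bialgebraic if and only if $\Psi_{f,n}(V')$ lies in an irreducible $f$-special subvariety $W$ of dimension $r$. In that case $W$ is the Zariski closure of $\Psi_{f,n}(V')$.
\end{theorem}

This is \cite[Theorem 1.1]{Saleh}, where it is assumed in addition that $J_f$ is disconnected or has a non-degenerate locally connected model. Saleh expected that assumption to be unnecessary \cite[Remark 1.3]{Saleh}, and Theorem~\ref{thm:main} confirms this. In particular, quadratic polynomials with a Cremer fixed point are now covered.

\begin{remark}
We use $(\bP^1)^n$ as the target only because $\Psi_f(0)=\infty$. Since $\infty$ is totally invariant, the statement in $\C^n$ follows by restriction.
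\end{remark}

\begin{remark}
For disconnected $J_f$, the paper \cite{Saleh} also proves stronger results of Ax--Lindemann--Weierstrass and Ax--Schanuel type. We do not address those here.
\end{remark}

\subsection{Earlier work}
The lines $y=\theta x$ with $|\theta|=1$ were treated by Schmidt \cite[Lemmas 5.9 and 6.11]{Schmidt}. Saleh and Yap \cite[Theorem 3.1]{SY} extended this to monomial curves and two different maps, building on \cite{Schmidt} and \cite{Saleh}.

For connected $J_f$, the proof in \cite{Saleh} uses laminations and the locally connected models of \cite{BCO} to produce a local symmetry of $J_f$, and then applies the rigidity theory of such symmetries \cite{Levin,DFG}. For disconnected $J_f$, it combines Schmidt's analysis of the monodromy of $\Psi_f$ with Laurent's theorem \cite{Laurent}. Both cases also use the classification of Medvedev and Scanlon \cite{MS}. We need none of these results. Apart from the transcendence of $\Psi_f$, we quote only textbook facts.

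We do keep three ideas from this work. Continuing a bialgebraic curve up to the unit circle, and reducing to curves by slicing and countability, come from \cite{Saleh}. Exploiting the branching at precritical points comes from \cite{Schmidt,Saleh}.

\subsection{Related results on lacunary series}
The expansion of the logarithm of the derivative of a dynamical Riemann map as a lacunary series is familiar from the study of harmonic measure and asymptotic variance; see \cite{McMullen,AIPP}. Our Lemma~\ref{lem:nonzero}, which says that this series degenerates only for exceptional maps, is in the spirit of Zdunik's theorem \cite{Zdunik}. Our Proposition~\ref{prop:rigid} is akin to the rationality of regulating periods of Weierstrass-type functions, proved by Ren and Shen \cite{RS}. Both statements are proved below from scratch.

\subsection{Proof strategy for Theorem~\ref{thm:main}}
The main case is that of a plane curve. Put $\psi(t)=\Psi_f(e^{2\pi it})$. After continuation to the unit circle, a bialgebraic curve gives a real-analytic change of variable $h$ on an interval such that $\psi$ and $\psi\circ h$ are algebraically dependent. We must show that $h(t)=at+b$ with $a,b\in\Q$.

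Suppose that $J_f$ is connected, and let $N=\psi''/\psi'$. Differentiating the algebraic relation twice shows that $(N\circ h)h'-N$ is integrable up to the real axis. On the other hand, $N$ is a lacunary series whose oscillation at some frequency $kd^n$ persists as $n\to\infty$. Integrable errors cannot cancel this oscillation, so $h$ must match frequencies and phases. The frequencies give $a\in\Q$ and the phases give $b\in\Q$. The topology of $J_f$ does not enter.

If $J_f$ is disconnected, the branch points of $\psi$ accumulate at every real point, and $h$ must match some of them. Their heights show that $h$ is affine, and their positions give $b\in\Q$.

\subsection{Notations and conventions}
Throughout, $f$ is non-exceptional and $\Psi=\Psi_f$. We write $e(t)=e^{2\pi it}$, $\D_R^*=\D_R\setminus\{0\}$, $\HH_\eta=\{\im t>\eta\}$ and $\HH=\HH_0$. Define $\eta\ge0$ by $R=e^{-2\pi\eta}$. Then $\psi=\Psi\circ e$ is holomorphic on $\HH_\eta$, $1$-periodic, injective modulo $\Z$, has no critical points, and satisfies
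\begin{equation}\label{eq:func}
\psi(dt)=f(\psi(t)).
\end{equation}
The letter $\Delta$ always denotes an open disk centered on $\R$, and $\Delta^+=\Delta\cap\HH$. We identify $\xi+i\tau$ with $(\xi,\tau)$, and double integrals are taken with respect to area. The letter $C$ denotes positive constants.

\subsection{Outline of the paper}
Section~\ref{sec:cont} describes the analytic continuation of $\psi$. Section~\ref{sec:lac} proves a rigidity statement for lacunary series, and Section~\ref{sec:conn} verifies its hypotheses when $J_f$ is connected. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{B\"ottcher coordinates and their analytic continuation}\label{sec:cont}

We start from two known facts.

\begin{fact}[{\cite[Theorems 9.3 and 9.5]{Milnor}}]\label{fact:bottcher}
If $J_f$ is connected, then $R=1$, $U_\infty(f)=B_\infty(f)$, and all finite critical points of $f$ lie in $K_f$. Otherwise $R<1$, and $\partial U_\infty(f)$ contains a critical point of $f$.
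\end{fact}

\begin{fact}[{\cite[Theorem 1]{BB}}]\label{fact:BB}
For non-exceptional $f$, the function $\Psi$ is transcendental over $\C(x)$. In particular, it is not rational.
\end{fact}

By a \emph{continuation of $\psi$} we mean a holomorphic germ $\varphi$ obtained by continuing $\psi$ along a path $\gamma$ in $\HH$. By \eqref{eq:func} and the identity theorem,
\begin{equation}\label{eq:cont}
f^m(\varphi(t))=\psi(d^mt)
\end{equation}
whenever $m$ is so large that $d^m\gamma\subset\HH_\eta$. When $J_f$ is connected, the continuations are just the germs of $\psi$.

\begin{lemma}\label{lem:barrier}
Let $\varphi$ be a continuation of $\psi$ at a point of $\Delta^+$. Then $\varphi$ does not extend holomorphically to $\Delta$. If $J_f$ is disconnected, it does not extend holomorphically to $\Delta^+$ either.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ extends to $U$, where $U=\Delta$ or $U=\Delta^+$. For large $m$, the function $f^m(\varphi(t/d^m))$ is holomorphic on $d^mU$, and by \eqref{eq:cont} it agrees with $\psi$ on the convex set $d^mU\cap\HH_\eta$. By periodicity, $\psi$ also extends to each integer translate of $d^mU$. These translates contain arbitrarily large disks, respectively half-disks, centered at $0$. Hence $\psi$ extends to $\C$, respectively $\HH$, and \eqref{eq:func} persists.

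In the first case, $\Psi$ extends holomorphically to $\C^*$. The function $g(z)=C\max(1,|z|)$ satisfies $g\circ f\le g^d$ if $C$ is large, so $g(\Psi(x^d))\le g(\Psi(x))^d$. Thus $\Psi$ has polynomial growth at infinity and is rational, contrary to Fact~\ref{fact:BB}.

In the second case, suppose that $J_f$ is disconnected. By Fact~\ref{fact:bottcher}, there is a point $t$ with $\im t=\eta>0$ and $f'(\psi(t))=0$. Then \eqref{eq:func} gives $\psi'(dt)=0$, which is impossible since $dt\in\HH_\eta$.
\end{proof}

The next lemma locates the possible obstructions to continuation.

\begin{lemma}\label{lem:E}
Let $S\subset\C$ be a finite set containing the zeros of $f'$. There is a finite set $A\subset\HH$ such that the countable set
\[
E=\bigcup_{j\ge0}\,(d^{-j}A+\Q)
\]
has the following property. If $\gamma\colon[0,1]\to\HH$ is a path with $\gamma(1)\notin E$, and $\psi$ has been continued along $\gamma|_{[0,1)}$, then the continuation extends to $\gamma(1)$, and its value there is not in $S$.
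\end{lemma}

\begin{proof}
For each $s\in S\setminus K_f$ choose $\alpha_s\in\HH$ with $f^l(s)=\psi(d^l\alpha_s)$ for all large $l$, and let $A$ be the set of these points. Put $t=\gamma(1)$, and take $m$ with $d^m\gamma\subset\HH_\eta$. Let $z$ be a root of $f^m(z)=\psi(d^mt)$. If $f^j(z)=s\in S$ for some $j\ge0$, then $s\notin K_f$ and $\psi(d^{l+j}t)=\psi(d^l\alpha_s)$ for large $l$. This forces $t\in d^{-j}\alpha_s+\Q\subset E$, which is excluded. So the forward orbit of every root avoids $S$. In particular the roots are simple, and they vary holomorphically near $t$. By \eqref{eq:cont}, one of them extends the given continuation.
\end{proof}

\section{Rigidity of lacunary series}\label{sec:lac}

This section does not involve $f$. Let $\cA$ be the space of $1$-periodic holomorphic functions $v$ on $\HH$ with
\[
\|v\|=\iint_{[0,1]\times(0,\infty)}|v|<\infty .
\]
Integrability forces the Fourier series of $v$ to involve only the functions $e(mt)$ with $m\ge1$. These functions span a dense subspace of $\cA$. Indeed, $v(t+i\epsilon)\to v(t)$ in norm as $\epsilon\to0$, and the Fourier series of $v(t+i\epsilon)$ converges in norm. For $v\in\cA$ define
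\[
\Lambda v(t)=\sum_{j\ge0}d^jv(d^jt).
\]
Let $\Sigma_n=[0,1]\times[d^{-n},d^{1-n}]$ for $n\in\Z$. Changing variables in each term and using periodicity, we get
\begin{equation}\label{eq:strip}
\iint_{\Sigma_n}|\Lambda v|\le\sum_{j\ge0}\iint_{\Sigma_{n-j}}|v|\le\|v\|.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $v\in\cA$, and write $\Lambda v=\sum_m a_me(mt)$. Suppose that for some $k\ge1$ the sequence $d^{-n}a_{kd^n}$ has a limit $\beta\ne0$. Let $h$ be holomorphic near a compact interval $I\subset\R$ of positive length, with $h$ real and $h'>0$ on $I$. If
\[
(\Lambda v\circ h)\,h'-\Lambda v
\]
is integrable on $I\times(0,\delta)$ for some $\delta>0$, then $h(t)=at+b$ with $a,b\in\Q$.
\end{proposition}

\begin{proof}
Let $\Pi_n=I\times[d^{-n},d^{1-n}]$. For large $n$ and any $w\in\cA$, put
\[
M_n(w,h)=\iint_{\Pi_n}\Lambda w(h(t))\,h'(t)\,e(-kd^nt).
\]
On $\Pi_n$ we have $|e(-kd^nt)|\le e^{2\pi kd}$. The map $h$ is univalent near $I$, and $\im h(t)\asymp d^{-n}$ on $\Pi_n$. So $h(\Pi_n)$ is covered by a bounded number of integer translates of rectangles $\Sigma_l$, and \eqref{eq:strip} gives
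\begin{equation}\label{eq:uniform}
|M_n(w,h)|\le C\|w\|,
\end{equation}
with $C$ independent of $n$ and $w$. We claim that for every $w\in\cA$:
\begin{enumerate}
\item if $h$ is not affine with rational slope, then $M_n(w,h)\to0$;
\item if $h(t)=at+b$, then $e(-d^nkb/a)\,M_n(w,h)$ converges;
\item the limit of $M_n(w,\id)/|I|$ does not depend on $I$.
\end{enumerate}

By \eqref{eq:uniform} and density, it suffices to treat $w(t)=e(mt)$ with $m\ge1$. Writing $t=\xi+i\tau d^{-n}$ and $j=n+s$, we find
\[
M_n(w,h)=\sum_{s\ge-n}d^s\int_1^d\!\!\int_I h'(t)\,e\bigl(d^n\phi_s(t)\bigr)\,d\xi\,d\tau,
\qquad \phi_s(t)=md^sh(t)-kt .
\]
The $s$-th term is at most $Cd^s\exp(-d^s/C)$ in modulus, uniformly in $n$. This bound is summable over $s\in\Z$, so we may study the terms one at a time. For fixed $s$, Taylor's formula gives
\[
h'(t)\,e\bigl(d^n\phi_s(t)\bigr)=h'(\xi)\,e^{-2\pi\tau\phi_s'(\xi)}\,e\bigl(d^n\phi_s(\xi)\bigr)+O(d^{-n}).
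\]
If $\phi_s$ is non-constant, then $\phi_s'$ has finitely many zeros in $I$. Away from them we may use $\phi_s(\xi)$ as the variable of integration, so the $s$-th term tends to $0$ by the Riemann--Lebesgue lemma. If $\phi_s$ is constant, then $h(t)=at+b$ with $a=k/(md^s)\in\Q$, and $\phi_s=kb/a$. The $s$-th term is then exactly
\[
\frac km\,(d-1)\,|I|\;e(d^nkb/a).
\]
This proves (1), (2) and (3).

For the interval $[0,1]$ we have $M_n(v,\id)=(d-1)d^{-n}a_{kd^n}$. By (3), for the given interval $I$ we therefore have $M_n(v,\id)\to(d-1)|I|\beta$. The integrability hypothesis gives $M_n(v,h)-M_n(v,\id)\to0$, since the area of $\Pi_n$ tends to $0$. Hence $M_n(v,h)$ has a non-zero limit.

By (1), $h(t)=at+b$ with $a\in\Q$. By (2), the orbit of $e(kb/a)$ under $x\mapsto x^d$ converges. Its limit is a fixed point on the unit circle, hence repelling, so the orbit is eventually constant. Thus $e(kb/a)$ is a root of unity, and $b\in\Q$.
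\end{proof}

\section{B\"ottcher coordinates of polynomials with connected Julia sets}\label{sec:conn}

In this section $J_f$ is connected, so $\psi$ is holomorphic on $\HH$ and omits $K_f$. Put
\[
N=\frac{\psi''}{\psi'},\qquad L_z=\frac{\psi'}{\psi-z}\quad(z\in\C).
\]
The symbol $\sum_c$ denotes a sum over the $d-1$ zeros of $f'$, counted with multiplicity. Differentiating \eqref{eq:func} and then taking the logarithmic derivative, we obtain
\begin{equation}\label{eq:N}
d\,N(dt)=N(t)+\sum_cL_c(t).
\end{equation}

\begin{lemma}\label{lem:koebe}
\begin{enumerate}
\item If $z\in K_f$, then $|L_z(t)|\le4/\min(\im t,1/2)$ on $\HH$.
\item For every $z\in\C$, the function $L_z$ is integrable on $[0,1]\times(0,\delta)$ for some $\delta>0$.
\item We have $N+2\pi i=\Lambda v$ for some $v\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the disk of radius $\min(\im t,1/2)$ about $t$, the map $\psi$ is univalent and omits $K_f$. So (1) is Koebe's one-quarter theorem.

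For (2), write $\tau=\im t$. For small $\tau$ we have $|\psi(t)-z|\ge\tau^2/C$. This is clear if $z\notin K_f$. If $z\in K_f$, it follows from Koebe's growth estimate $|g(x)|\le|g'(0)|\,|x|/(1-|x|)^2$ for the univalent function $g=1/(\Psi-z)$ on $\D$. Hence
\[
2|L_z|\le\tau^{-1/2}+\tau^{1/2}|L_z|^2\le\tau^{-1/2}+C\,|\psi'|^2\,|\psi-z|^{-7/4}.
\]
The first term is integrable. Since $\psi$ is injective and bounded on $[0,1)\times(0,\delta)$, the integral of the second is at most $C$ times the integral of $|\zeta-z|^{-7/4}$ over a bounded region of the $\zeta$-plane, which is finite.

For (3), note that $\Psi$ has a simple pole at $0$. So $N+2\pi i$ and $L_c+2\pi i$ are $O(e^{-2\pi\tau})$ as $\tau\to\infty$. The zeros of $f'$ lie in $K_f$, so (2) shows that $v=-\sum_c(L_c+2\pi i)$ belongs to $\cA$. By \eqref{eq:N}, the function $N_0=N+2\pi i$ satisfies $N_0(t)=v(t)+d\,N_0(dt)$. Iterating this identity gives $N_0=\Lambda v$.
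\end{proof}

It remains to find a frequency to which Proposition~\ref{prop:rigid} applies. We use the following classical results on repelling cycles.

\begin{fact}[{\cite[Theorems 14.1, 18.11 and 8.2]{Milnor}}]\label{fact:landing}
The polynomial $f$ has infinitely many repelling cycles. If $J_f$ is connected, every repelling periodic point $p$ is the landing point of a periodic external ray. That is, there are $\xi\in\R$ and $q\ge1$ with $d^q\xi\equiv\xi \pmod \Z$ and $\psi(\xi+i\tau)\to p$ as $\tau\to0$. Moreover, there is a conformal coordinate $\kappa$ near $p$ with $\kappa(p)=0$ and $\kappa\circ f^q=\lambda\kappa$, where $\lambda=(f^q)'(p)$.
\end{fact}

\begin{lemma}\label{lem:nonzero}
Write $N=\sum_{m\ge0}a_me(mt)$. For some $k\ge1$, the sequence $d^{-n}a_{kd^n}$ has a non-zero limit.
\end{lemma}

\begin{proof}
Consider the operator
\[
\cT g(t)=\frac1{d^2}\sum_{j=0}^{d-1}g\Bigl(\frac{t+j}d\Bigr)
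\]
on $1$-periodic functions. It satisfies $\cT^nN=\sum_{k\ge0}d^{-n}a_{kd^n}e(kt)$. The $d$ points $\psi((t+j)/d)$ are the $f$-preimages of $\psi(t)$, so $\prod_j\bigl(\psi((t+j)/d)-z\bigr)$ is a constant multiple of $\psi(t)-f(z)$. Taking logarithmic derivatives gives $\cT L_z=d^{-1}L_{f(z)}$. Applying $\cT$ to \eqref{eq:N} gives $N=\cT N+d^{-1}\sum_cL_{f(c)}$, and so by induction
\[
\cT^nN=N-\sum_c\sum_{m=1}^nd^{-m}L_{f^m(c)} .
\]
By Lemma~\ref{lem:koebe}(1), the right side converges uniformly on horizontal lines. Hence each sequence $d^{-n}a_{kd^n}$ converges, and the limit is zero for $k=0$. Suppose that all the limits are zero. Then
\begin{equation}\label{eq:degenerate}
N=\sum_c\sum_{m\ge1}d^{-m}L_{f^m(c)} .
\end{equation}

Each critical orbit meets at most one cycle, so some repelling periodic point $p$ lies on no critical orbit. Take $\xi,q,\kappa,\lambda$ as in Fact~\ref{fact:landing}, and put $\chi(t)=\kappa(\psi(\xi+t))$ near a short segment $(0,i\epsilon)$. Then $\chi(d^qt)=\lambda\chi(t)$ for small $t$ on this segment. Therefore the function
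\begin{equation}\label{eq:chi}
\frac{t\chi''(t)}{\chi'(t)}=tN(\xi+t)+t\psi'(\xi+t)\,\frac{\kappa''}{\kappa'}\bigl(\psi(\xi+t)\bigr)
\end{equation}
is invariant under $t\mapsto t/d^q$.

Let $t\to0$ along the segment. Lemma~\ref{lem:koebe}(1) with $z=p$ gives $t\psi'(\xi+t)\to0$. So for every $z\in K_f\setminus\{p\}$ the quantity $tL_z(\xi+t)$ tends to $0$, and its modulus is at most $4$. By \eqref{eq:degenerate} and dominated convergence, $tN(\xi+t)\to0$. Thus \eqref{eq:chi} tends to $0$, and by invariance it vanishes identically. It follows that $\chi$ is affine, with $\chi(0)=\kappa(p)=0$. But then $\kappa^{-1}(\chi(t-\xi))$ extends $\psi$ to a disk centered at $\xi$, contradicting Lemma~\ref{lem:barrier}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat plane curves, with no assumption on $J_f$.

\begin{proposition}\label{prop:curve}
Let $u$ be a non-constant holomorphic map from a disk in $\D_R^*$ to $\D_R^*$. Suppose that
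\[
P(x,u(x))=0\qquad\text{and}\qquad Q\bigl(\Psi(x),\Psi(u(x))\bigr)=0
\]
for some non-zero polynomials $P$ and $Q$. Then $u(x)^q=x^p$ for some integers $p,q\ge1$.
\end{proposition}

\begin{proof}
We may take $P$ and $Q$ irreducible. Each of them involves both variables, since $u$ is non-constant. Choose a finite set $S\subset\C$, containing the zeros of $f'$, such that for $s\notin S$ the polynomials $Q(s,\cdot)$ and $Q(\cdot,s)$ have full degree and simple roots. Let $A$ and $E$ be given by Lemma~\ref{lem:E}.

\begin{claim}\label{claim:arc}
There are a disk $\Delta$ and a univalent function $h$ on $\Delta$ such that:
\begin{itemize}
\item[(a)] $P(e(t),e(h(t)))=0$ on $\Delta$;
\item[(b)] $h(\Delta^+)\subset\HH$, and $h$ is real with $h'>0$ on $\Delta\cap\R$;
\item[(c)] for all but countably many $t\in\Delta^+$, there are continuations $\varphi_1$ and $\varphi_2$ of $\psi$, at $t$ and $h(t)$ respectively, with $Q(\varphi_1,\varphi_2\circ h)=0$.
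\end{itemize}
\end{claim}

\begin{proof}
Let $X$ be the compact Riemann surface of the curve $P=0$, with coordinate functions $x$ and $y$. Let $\Omega$ be the component of $\{0<|x|<1,\ 0<|y|<1\}\subset X$ containing the graph of $u$. Locally on $\Omega$, write $x=e(t_1)$ and $y=e(t_2)$. By Lemma~\ref{lem:E}, the identity $Q(\psi(t_1),\psi(t_2))=0$ can be continued from the graph of $u$ along any path in $\Omega$ on which $x$ and $y$ avoid $e(E)$. Removing a countable set from a connected surface leaves it path-connected. So these paths reach all but countably many points of $\Omega$.

For the same reason $\partial\Omega$ is uncountable, since otherwise $\Omega=X\setminus\partial\Omega$ and $x$ would be bounded on $X$. Let $\Gamma$ be $\partial\Omega$ with the zeros and poles of $x,y,dx,dy$ removed. On $\Gamma$ we have $\max(|x|,|y|)=1$. Near a point of $\Gamma$ with $|x|=1$, we can parametrize $X$ as $(e(t),e(h(t)))$ with $t\in\Delta$ and $h$ univalent, the given point corresponding to the center of $\Delta$. Then (a) holds. If $h(\Delta^+)\subset\HH$, then $\Delta^+$ parametrizes a subset of $\Omega$, so (c) holds as well.

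Suppose that $|y|<1$ at this point. Shrinking $\Delta$, we may assume that $\im h\ge\epsilon>0$ on $\Delta$. Take $\varphi_1,\varphi_2$ as in (c). For large $m$ we have $f^m(\varphi_2(h(t)))=\psi(d^mh(t))$, and the right side is holomorphic on all of $\Delta$. So $\varphi_2\circ h$, and hence $\varphi_1$, is algebraic over the field of meromorphic functions on $\Delta$. Therefore $\varphi_1$ can be continued along every path in $\Delta$ that avoids a certain discrete subset. Continue it within $\Delta^+$ into a small disk centered on $\R$ that misses this subset. The result extends to that disk, contradicting Lemma~\ref{lem:barrier}.

The same argument applies with $x$ and $y$ exchanged, so $|x|=|y|=1$ on $\Gamma$. Being uncountable, $\Gamma$ has a non-isolated point, and we take the parametrization there. Then $h$ is real at a sequence of real points accumulating at the center of $\Delta$, so $h(\bar t)=\overline{h(t)}$. By univalence, $h(\Delta^+)$ misses $\R$. It lies in $\HH$ because the parametrized neighborhood meets $\Omega$. This gives (b), and hence (c).
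\end{proof}

It now suffices to prove that $h(t)=at+b$ with $a,b\in\Q$. Indeed, $a>0$ by (b). If $q$ is a common denominator of $a$ and $b$, then $y^q=x^{qa}$ holds on an open subset of $X$, hence on all of $X$.

\medskip
\noindent\textbf{Case 1.} \emph{$J_f$ is connected.} Here $Q(\psi,\psi\circ h)=0$ on $\Delta^+$. Away from a discrete set we may write $\psi\circ h=H\circ\psi$ locally, where $H$ is a local solution of $Q(z,H(z))=0$. Differentiating and then taking the logarithmic derivative, we get
\[
(N\circ h)\,h'-N=\frac{H''}{H'}(\psi)\,\psi'-\frac{h''}{h'} .
\]
The Puiseux expansions of the non-constant algebraic function $H$ show that $H''/H'$ has finitely many singularities $s\in\C$, and that it is $O(|z-s|^{-1})$ at each of them. So there is a finite set $S'\subset\C$ such that, for $z$ in the bounded set $\psi(\Delta^+)$ and for all local solutions $H$,
\[
\Bigl|\frac{H''}{H'}(z)\Bigr|\le C\sum_{s\in S'}\frac1{|z-s|}.
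\]
Fix a compact interval $I\subset\Delta\cap\R$ of positive length. For small $\delta$, on $I\times(0,\delta)$ we obtain
\[
|(N\circ h)\,h'-N|\le C+C\sum_{s\in S'}|L_s|,
\]
which is integrable by Lemma~\ref{lem:koebe}(2). Replacing $N$ by $N+2\pi i$ changes the left side by a bounded amount. By Lemmas~\ref{lem:koebe}(3) and~\ref{lem:nonzero}, Proposition~\ref{prop:rigid} applies and gives $h(t)=at+b$ with $a,b\in\Q$.

\medskip
\noindent\textbf{Case 2.} \emph{$J_f$ is disconnected.} We first show that every $\xi\in\Delta\cap\R$ is a limit of points $t\in\Delta^+$ with $t\in E$ and $h(t)\in E$. Otherwise some smaller half-disk $\Delta_1^+$ centered at $\xi$ contains no such point. Take $\varphi_1,\varphi_2$ as in (c) at a point of $\Delta_1^+$, and continue the pair $(\varphi_1,\varphi_2\circ h)$ along a path in $\Delta_1^+$. At each point of the path, Lemma~\ref{lem:E} extends one member of the pair, with value outside $S$. The other member is then a simple root of $Q$, so it extends too. Thus the pair can be continued along every path in $\Delta_1^+$. By the monodromy theorem $\varphi_1$ extends to $\Delta_1^+$, contradicting Lemma~\ref{lem:barrier}.

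Since $A$ is finite, for each $\xi$ we obtain $\alpha,\alpha'\in A$ and a sequence $t_j\to\xi$ in $\Delta^+$ with
\begin{equation}\label{eq:match}
t_j\in d^{-m_j}\alpha+\Q,\qquad h(t_j)\in d^{-n_j}\alpha'+\Q .
\end{equation}
Here $m_j\to\infty$, because $\im t_j\to0$. By (b),
\[
0<h'(\xi)=\lim_{j\to\infty}\frac{\im h(t_j)}{\im t_j}=\lim_{j\to\infty}d^{m_j-n_j}\,\frac{\im\alpha'}{\im\alpha}.
\]
So $m_j-n_j$ is eventually a constant $s$, and $h'(\xi)$ belongs to a countable set independent of $\xi$. By continuity $h'$ is constant, that is, $h(t)=at+b$ with $a,b\in\R$.

Identity (a) now holds for all $t\in\C$. Hence the numbers $e(al+b)$, $l\in\Z$, are roots of the non-zero polynomial $P(1,\cdot)$, which forces $a\in\Q$. Finally, for all large $j$, \eqref{eq:match} gives
\[
d^{m_j}b=d^{m_j}\bigl(h(t_j)-at_j\bigr)\in d^s\alpha'-a\alpha+\Q .
\]
Subtracting two of these relations with different $m_j$ shows that $b\in\Q$.
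\end{proof}

The general case follows by freezing all but one of the free variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Psi_{f,n}$ is biholomorphic onto its image, so $\Psi_{f,n}(V')$ is an irreducible analytic germ of dimension $r$. If it lies in an irreducible variety of dimension $r$, then it is a branch of that variety and is Zariski dense in it. This proves the ``if'' direction and the last assertion.

Conversely, let $V'$ be bialgebraic, and let $W$ be the Zariski closure of $\Psi_{f,n}(V')$. Then $W$ is irreducible of dimension $r$, and it is also the Zariski closure of the image of any non-empty open piece of $V'$. If $r=0$ there is nothing to prove. Otherwise, delete the coordinates that are constant on $V'$. We must show that $W$ is then $F_n$-preperiodic.

After reordering the coordinates, some open piece of $V'$ is a graph
\[
x_\ell=u_\ell(x_1,\dots,x_r),\qquad r<\ell\le n,
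\]
over a polydisk $U\subset(\D_R^*)^r$, where each $u_\ell\colon U\to\D_R^*$ is holomorphic and non-constant. Fix $\ell$, and choose $i$ with $\partial u_\ell/\partial x_i\not\equiv0$. Since $\dim V=\dim W=r$, there are non-zero polynomials $P$ and $Q$ with
\[
P(x_1,\dots,x_r,u_\ell)=0,\qquad Q\bigl(\Psi(x_1),\dots,\Psi(x_r),\Psi(u_\ell)\bigr)=0 .
\]
For almost every value of $(x_j)_{j\le r,\,j\ne i}$, both polynomials remain non-zero after specialization, and $u_\ell$ is a non-constant function of $x_i$. Proposition~\ref{prop:curve} applies to each such slice. So the countably many analytic sets $\{u_\ell^q=x_i^p\}$, with $p,q\ge1$, cover almost all of $U$. One of them has positive measure and therefore equals $U$.

Now take logarithms, writing $x_j=e(t_j)$. Our piece of $V'$ becomes an open subset of $b+Y^+$, where $b\in\Q^n$, $Y\subset\C^n$ is a linear subspace of dimension $r$, and $Y^+=Y\cap\HH_\eta^n$. The set $Y^+$ is convex and open in $Y$, and $dY^+\subset Y^+$. For $b'\in\Q^n$, let $W_{b'}$ be the Zariski closure of $(\psi,\dots,\psi)(b'+Y^+)$. By the identity theorem, replacing $Y^+$ by a non-empty open subset does not change this closure. Hence $W=W_b$, and \eqref{eq:func} gives $F_n(W_{b'})=W_{db'}$. Since $W_{b'}$ depends only on $b'$ modulo $\Z^n$, and $b$ is rational, the sequence $F_n^m(W)=W_{d^mb}$ takes finitely many values. Thus $W$ is preperiodic.
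\end{proof}

\end{document}
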